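# When does the Jacobi–Zariski sequence of an algebra extension exist?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary extension $B\subset A$ of algebras over a field, we give necessary and sufficient conditions for the Jacobi–Zariski sequence in Hochschild homology to exist for all coefficients, either in all positive degrees or in all large degrees. We remove the Tor-vanishing and finiteness hypotheses from the spectral sequence theorem of Cibils, Lanzilotta, Marcos and Solotar. For bounded extensions we replace their degree bound $n(d+1)$ by $n+d$, which is optimal.

## 1. Introduction

Let $k$ be a field, $B\subset A$ an extension of unital $k$-algebras, and $\bar A=A/B$. For an $A$-bimodule $X$ there are natural maps
$$H_m(B,X)\xrightarrow{I}H_m(A,X)\xrightarrow{K}H_m(A|B,X),$$
where the last term is Hochschild's relative homology [8].

For $N\ge1$, say that the extension satisfies **JZ($N$)** if for every $X$ there are linear maps $\delta$ making the following sequence exact:
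$$\cdots\xrightarrow{K} H_{m+1}(A|B,X)\xrightarrow{\delta}H_m(B,X)\xrightarrow{I}H_m(A,X)\xrightarrow{K}\cdots\xrightarrow{I}H_N(A,X)\xrightarrow{K}H_N(A|B,X).$$
Say that it satisfies **NJZ($N$)** ("nearly exact") if the same holds without requiring exactness at the terms $H_m(A,X)$. We do not require $\delta$ to be natural.

We write $G_*(X)$ for the homology of the *gap complex* of [3], recalled in §2.

### Previous results

* Kaygun [10] proved JZ(1) when $\bar A$ is a flat $B$-bimodule.
* Cibils, Lanzilotta, Marcos and Solotar stated NJZ(1) for all extensions [3, Theorem 4.4]. They later observed that a hypothesis was missing, and corrected the statement in [4, §3].
* The corrected form of their main theorem ([3, Theorem 5.1], [4, Theorems 3.5 and 3.6]) is as follows. If $G_m(X)=0$ for large $m$, there is an exact sequence in large degrees. Moreover, if
$$\operatorname{Tor}^B_i(\bar A,\bar A^{\otimes_Bp})=0\quad\text{for all }i,p\ge1,\tag{T}$$
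then a spectral sequence with terms $\operatorname{Tor}_q^{B^e}(X,\bar A^{\otimes_Bp})$, $p,q\geq1$, converges to $G_*(X)$ in large degrees. Exactness in degree 1 is obtained in [3] for finite-dimensional $A$ and $X$.
* An extension is *bounded* if $\bar A$ is projective on one side, $\bar A^{\otimes_Bn}=0$ for some $n$, and $d=\operatorname{pd}_{B^e}\bar A<\infty$. Then JZ($n(d+1)$) holds ([3, Theorem 6.5], with [4, §3]).
* Iusenko and MacQuarrie [9, Theorem 5.1] obtained exactness in large degrees for *proj-bounded* extensions, where high tensor powers of $\bar A$ need only be projective bimodules. Bounded extensions with (T) in place of one-sided projectivity are studied in [13, 14].
* For extensions flat on one side, Kaygun and Sütlü [12] have a related spectral sequence converging to $H_*(A,X)$.

These conditions for exactness are only sufficient. The closest converse I know of is in group homology, where the comparison of Takasu's and Adamson's theories characterises malnormal subgroups [1].

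### New results

The extension is arbitrary unless stated otherwise.

**Theorem 1.** For every $X$ there is a natural spectral sequence converging to $G_*(X)$ in all degrees, with
$$E^1_{p,q}=\operatorname{Tor}^{B^e}_q\big(X,\bar A^{\otimes^{\mathbf L}_Bp}\big)\quad\text{for }p,q\ge1,$$
and zero elsewhere. Moreover $H_1(B,X)\to H_1(A,X)\to H_1(A|B,X)\to0$ is always exact.

Under (T) the derived tensor powers are the ordinary ones, so this contains the earlier theorem.

The main results use three invariants. Each is $\infty$ if no integer with the stated property exists.

* $u$ is the least integer $\ge0$ such that $\operatorname{Tor}^{B^e}_m(X,\bar A)=0$ for all $m>u$ and all **$A$-bimodules** $X$. It is at most the flat dimension $\operatorname{fd}_{B^e}\bar A$.
* $s$ is the least integer $\ge1$ such that $I:H_m(B,X\otimes_BA)\to H_m(A,X\otimes_BA)$ is bijective for all $m\ge s$ and all $A$-bimodules $X$.
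* $r$ is the least integer $\ge1$ such that $H_r(A|B,-)$ is *half exact*: it sends each short exact sequence of $A$-bimodules to a sequence exact in the middle.

**Theorem 2 (all degrees).** The following are equivalent:

1. JZ(1);
2. NJZ(1);
3. $u=0$;
4. $G_*(X)=0$ for all $X$.

**Theorem 3 (large degrees).**

(a) If $r$ and $s$ are finite, then JZ($r+s-1$) holds, with natural maps $\delta$.

(b) Conversely, JZ($N$) implies $s\le N$, $r\le N+2$, and $G_m(X)=0$ for all $m\ge N+2$ and all $X$. Thus JZ($N$) holds for some $N$ **if and only if** $r$ and $s$ are finite.

(c) Suppose $A$ is flat as a left or as a right $B$-module. Then the following are equivalent: JZ($N$) for some $N$; NJZ($N$) for some $N$; finiteness of $r$ and $u$. In that case JZ($r+u$) holds.

For finite-dimensional $A$, finiteness of $r$ means exactly that $A$ has a relative projective resolution whose terms are eventually projective bimodules (Proposition 10).

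**Corollary 4.** If $A$ is flat over $B$ on one side, $\bar A^{\otimes_Bn}=0$ and $\operatorname{fd}_{B^e}\bar A\le d$, then JZ($n+d$) holds. For all $n\ge2$ and $d\ge1$, some bounded extension of finite-dimensional algebras with these parameters fails JZ($n+d-1$).

Section 7 shows that $u=0$ implies neither (T) nor flatness on either side. It also shows that flatness cannot be dropped from Theorem 3(c).

## 2. Preliminaries

Unadorned tensor products are over $k$. We write $\beta(\Lambda)$ for the two-sided bar resolution of an algebra $\Lambda$, and $C(\Lambda,X)=X\otimes_{\Lambda^e}\beta(\Lambda)$. For a left module $V$ and a right module $M$,
$$H_m(\Lambda,V\otimes M)=\operatorname{Tor}^\Lambda_m(M,V).\tag{1}$$

Let $P\to A$ be the normalised relative bar resolution [3, Proposition 2.3], with $P_p=A\otimes_B\bar A^{\otimes_Bp}\otimes_BA$. The augmented complex is contractible as a complex of $(B,A)$-bimodules and, symmetrically, as a complex of $(A,B)$-bimodules. Put
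$$R(X)=X\otimes_{A^e}P,\qquad F_m(X)=H_m(R(X))=H_m(A|B,X),$$
so that $R_p(X)=X\otimes_{B^e}\bar A^{\otimes_Bp}$. The projection $\rho:\beta(A)\to P$ is a chain map over $A$. It induces $\kappa:C(A,X)\to R(X)$, which induces $K$ [3, Theorem 3.3].

Let $T_*(X)$ be the homology of $C(A,X)/C(B,X)$. There is a long exact sequence
$$\cdots\to H_m(B,X)\xrightarrow{I}H_m(A,X)\xrightarrow{j}T_m(X)\xrightarrow{\partial}H_{m-1}(B,X)\to\cdots.\tag{2}$$
The map $\kappa$ induces a surjection $C(A,X)/C(B,X)\to R(X)/R_0(X)$. Its kernel $\Gamma(X)$ is the gap complex, and $G_m(X)=H_m(\Gamma(X))$. (The truncation used in [3] does not affect $G_m$ for $m\ge2$.) We obtain a long exact sequence
$$\cdots\to G_m(X)\to T_m(X)\xrightarrow{\varphi_m}H_m(R(X)/R_0(X))\to G_{m-1}(X)\to\cdots.\tag{3}$$
The target of $\varphi_m$ is $F_m(X)$ for $m\ge2$, and contains $F_1(X)$ for $m=1$. In positive degrees $K=\varphi j$. Taking $\delta=\partial\varphi^{-1}$ shows, as in [4], that
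$$G_m(X)=0\text{ for all }m\ge N\text{ and all }X\quad\Longrightarrow\quad \mathrm{JZ}(N).\tag{4}$$

Call a short exact sequence of $A$-bimodules *$B$-split* if it splits as a sequence of $B$-bimodules. Every short exact sequence gives a long exact sequence for $T_*$. A $B$-split one also gives compatible long exact sequences for $F_*$ and $G_*$, because $R_p(X)$ and $\Gamma_p(X)$ are additive functors of the underlying $B$-bimodule. The basic example is
$$0\to\Sigma X\to X\otimes_BA\xrightarrow{\mu}X\to0,\tag{5}$$
where $\mu$ is the action and $\Sigma X=\ker\mu$. It is split by $x\mapsto x\otimes1$.

Call an $A$-bimodule *induced* if it has the form $Y=U\otimes_BA$ for an $(A,B)$-bimodule $U$. Such a $Y$ is a direct summand of $Y\otimes_BA$. Hence $I$ is bijective on every induced bimodule in degrees $\ge s$. Also
$$F_m(Y)=0\ \text{ for induced }Y,\qquad F_m(A\otimes X)=0\qquad(m\ge1).\tag{6}$$
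Indeed, $R(Y)=H_0(A,U\otimes_BP)$ and $R(A\otimes X)=X\otimes_AP$, so the two contractions of $P\to A$ apply.

## 3. Proof of Theorem 1

We use the filtration of [3], but identify its quotients without assuming (T).

Let $\Phi_pC_m(A,X)$ be spanned by the tensors $x\otimes a_1\otimes\dots\otimes a_m$ with at most $p$ of the $a_i$ outside $B$. These spaces form subcomplexes, the filtration is finite in each degree, and $\Phi_0=C(B,X)$. For $p\ge1$, the degree $p+q$ part of $\Phi_p/\Phi_{p-1}$ is
$$\bigoplus_{q_0+\dots+q_p=q}X\otimes B^{\otimes q_0}\otimes\bar A\otimes B^{\otimes q_1}\otimes\dots\otimes\bar A\otimes B^{\otimes q_p}.\tag{7}$$

A face of the Hochschild boundary that multiplies two $\bar A$-entries, or an $\bar A$-entry with $X$, lowers the filtration. The remaining faces are the bar faces of the blocks $B^{\otimes q_i}$, formed with the $B$-actions on $X$ and $\bar A$. The bar differential of block $i$ occurs with sign $(-1)^{q_0+\dots+q_{i-1}+i}$.

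Multiplying each summand of (7) by $(-1)^{\sum_i iq_i}$ therefore identifies $\Phi_p/\Phi_{p-1}$, with degrees lowered by $p$, with $X\otimes_{B^e}W_p$, where
$$W_p=\beta(B)\otimes_B\bar A\otimes_B\beta(B)\otimes_B\dots\otimes_B\bar A\otimes_B\beta(B)$$
has $p$ factors $\bar A$. This is a nonnegative complex of free $B$-bimodules representing $\bar A^{\otimes_B^{\mathbf L}p}$. Hence
$$H_{p+q}(\Phi_p/\Phi_{p-1})=\operatorname{Tor}_q^{B^e}\big(X,\bar A^{\otimes_B^{\mathbf L}p}\big).\tag{8}$$
For $q=0$ this is $R_p(X)$.

The map $\kappa$ sends $\Phi_p$ onto $R_{\le p}(X)$. So the induced filtration of $\Gamma(X)$ gives exact sequences of complexes
$$0\to\operatorname{gr}_p\Gamma(X)\to\Phi_p/\Phi_{p-1}\to R_p(X)\to0\qquad(p\geq 1),$$
with $R_p(X)$ placed in degree $p$. The last map is the projection onto the lowest homology group. Thus $H_{p+q}(\operatorname{gr}_p\Gamma(X))$ is given by (8) for $q\ge1$, and vanishes otherwise. This proves the first assertion.

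In particular $G_0=G_1=0$, so $\varphi_1:T_1(X)\to\operatorname{coker}(R_2\to R_1)$ is an isomorphism. It carries $\partial:T_1(X)\to H_0(B,X)=R_0(X)$ to the differential of $R(X)$. Hence $K$ induces an isomorphism from $\operatorname{coker}I\cong\ker\partial$ onto $F_1(X)$. ∎

## 4. Proof of Theorem 2

**Lemma 5.** Let $X$ be an $A$-bimodule with $\operatorname{Tor}^B_{>0}(X,A)=0$. Then for every $m$, the map
$$I:H_m(B,X\otimes_BA)\to H_m(A,X\otimes_BA)$$
is surjective, and its kernel is isomorphic to $\operatorname{Tor}^{B^e}_m(X,\bar A)$.

*Proof.* Let $\eta:H_m(B,X)\to H_m(B,X\otimes_BA)$ be induced by $x\mapsto x\otimes1$. Choose a resolution $Q\to X$ by free $(A,B)$-bimodules $A\otimes V\otimes B$. By hypothesis $Q\otimes_BA$ resolves $X\otimes_BA$.

For each term of $Q$, the map $C(B,A\otimes V\otimes B)\to C(A,A\otimes V\otimes A)$ is a quasi-isomorphism: by (1), both sides have homology $A\otimes V$, concentrated in degree 0. Totalising shows that $I\eta$ is an isomorphism. So $I$ is surjective, $\eta$ is injective, and $\ker I\cong\operatorname{coker}\eta$.

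For a $B$-bimodule $M$, the free resolution $\beta(B)\otimes_BM\otimes_B\beta(B)$ gives a natural map
$$\operatorname{Tor}^{B^e}_m(X,M)\to H_m(B,X\otimes_BM).$$
It is bijective when $\operatorname{Tor}^B_{>0}(X,M)=0$, since $X\otimes_B\beta(B)\otimes_BM\to X\otimes_BM$ is then a quasi-isomorphism. Thus $\eta$ identifies with $\operatorname{Tor}^{B^e}_m(X,B)\to\operatorname{Tor}^{B^e}_m(X,A)$. As it is injective in every degree, its cokernel is $\operatorname{Tor}^{B^e}_m(X,\bar A)$. ∎

The next lemma is the reason Theorem 2 needs no flatness hypothesis.

**Lemma 6.** If NJZ(1) holds, or if $u=0$, then $\operatorname{Tor}^B_{>0}(M,A)=0$ for every right $A$-module $M$.

*Proof.* Assume NJZ(1). By (6), $I$ is injective on induced bimodules in positive degrees. Apply this to $Y=A\otimes(M\otimes_BA)$. By (1), for $m\ge1$ we get an injection
$$\operatorname{Tor}_m^B(M\otimes_BA,A)\hookrightarrow\operatorname{Tor}_m^A(M\otimes_BA,A)=0.$$
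As a right $B$-module, $M$ is a direct summand of $M\otimes_BA$. The claim follows.

Now assume $u=0$. Let $D=M\otimes_B\beta(B)$, a free resolution of $M$ over $B$, and let $L=\ker(D\otimes_BA\to M)$. This is a complex of right $A$-modules, with $H_m(L)=\operatorname{Tor}^B_m(M,A)$ for $m\ge1$.

The $B$-linear map $L\to D\otimes_B\bar A$ is surjective, with acyclic kernel $\ker(D\to M)$. Hence for $m\ge1$,
$$H_m(L\otimes_B\beta(B)\otimes_BA)\cong H_m(D\otimes_B\bar A\otimes_B\beta(B)\otimes_BA)=\operatorname{Tor}^{B^e}_m(A\otimes M,\bar A)=0.$$
As a complex of vector spaces, $L$ is a retract of $L\otimes_B\beta(B)\otimes_BA$. The inclusion is $l\mapsto l\otimes(1\otimes1)\otimes1$, and the retraction is given by the augmentation and the $A$-action. So $H_m(L)=0$ for $m\geq1$. ∎

*Proof of Theorem 2.* The implication 1⇒2 is trivial, and 4⇒1 is (4).

2⇒3. By Lemma 6, Lemma 5 applies to every $X$. By (6), $I$ is injective on $X\otimes_BA$ in positive degrees. Hence $u=0$.

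3⇒4. Lemmas 6 and 5 give $s=1$. Let $Y$ be induced. Then $T_m(Y)=0$ for $m\ge2$ by (2), so $G_m(Y)=0$ for $m\ge2$ by (3) and (6). Since $G_0=G_1=0$, we have $G_*(Y)=0$. Now (5) gives $G_{m+1}(X)\cong G_m(\Sigma X)$ for all $m\geq0$ and all $X$. Induction on $m$ finishes the proof. ∎

## 5. Proof of Theorem 3

### A second spectral sequence

The bimodules $Y_p=X\otimes_AP_p$ are induced, and the augmented complex $Y_\bullet\to X$ is contractible as a complex of $(A,B)$-bimodules. The double complex $C_q(A,Y_p)$ therefore gives a first-quadrant spectral sequence
$$\mathcal E^2_{p,q}(X)=H_p\big(H_q(A,Y_\bullet)\big)\Longrightarrow H_{p+q}(A,X).$$

**Lemma 7.**

(i) $\mathcal E^2_{p,0}=F_p(X)$, and the edge map $H_p(A,X)\to\mathcal E^2_{p,0}$ is $K$.

(ii) Let $q\ge s$. Then $\mathcal E^2_{p,q}=0$ for $p\ge1$, and $\mathcal E^2_{0,q}\cong H_q(B,X)$. Under this isomorphism the edge map to $H_q(A,X)$ is $I$.

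*Proof.* (i) We have $H_0(A,Y_\bullet)=R(X)$. The total complex is $X\otimes_{A^e}(P\otimes_A\beta(A))$. Writing $\varepsilon$ for the augmentations, we must show that the two maps
$$1\otimes\varepsilon,\quad \rho\circ(\varepsilon\otimes1):\ P\otimes_A\beta(A)\to P$$
are homotopic. Both lift $\mathrm{id}_A$. Each term of the source has the form $M\otimes A$ for a left $A$-module $M$, and $\operatorname{Hom}_{A^e}(M\otimes A,-)=\operatorname{Hom}_A(M,-)$. Since $P\to A$ is contractible as a complex of left $A$-modules, the usual inductive construction gives a homotopy.

(ii) The map $I:H_q(B,Y_\bullet)\to H_q(A,Y_\bullet)$ is an isomorphism of complexes. The first complex resolves $H_q(B,X)$, because $Y_\bullet\to X$ is contractible over $B^e$. Naturality of $I$ identifies the edge map. ∎

The key point is that half exactness in a single degree kills the rest of the spectral sequence to the right of that degree.

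**Lemma 8.** Suppose $r<\infty$. For every $p\ge r$, the functor $F_p$ is half exact, and $\mathcal E^2_{p,q}(X)=0$ for all $q\ge1$ and all $X$.

*Proof.* Define an exact functor $\omega$ on $A$-bimodules by
$$0\to\omega X\to A\otimes X\xrightarrow{\nu}X\to0,$$
where $\nu$ is the left action. This sequence splits over $A$ on the right. In particular $\omega(X\otimes_BA)=\omega X\otimes_BA$ is induced.

The sequence also stays exact after applying $-\otimes_AP_p$, and by (1) its middle term then has no higher Hochschild homology. Put $D(X)=\ker\big(R(A\otimes X)\to R(X)\big)$. We obtain
$$\mathcal E^2_{p,q+1}(X)\cong\mathcal E^2_{p,q}(\omega X)\qquad(q\ge1)\tag{9}$$
and an exact sequence of complexes
$$0\to H_1(A,Y_\bullet)\to R(\omega X)\xrightarrow{\theta}D(X)\to0.\tag{10}$$
By (6), $H_p(D(X))\cong F_{p+1}(X)$ naturally for $p\ge1$.

*Claim: if $p\ge1$ and $F_p$ is half exact, then $H_p(\theta)$ is bijective.*

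Put $Y=X\otimes_BA$, and let $Z=(A\otimes X)\times_XY$ be the pullback of $\nu$ and $\mu$. The sequence
$$0\to Z\to(A\otimes X)\oplus Y\to X\to0$$
is $B$-split, so $R$ preserves this pullback. Hence $0\to D(X)\to R(Z)\to R(Y)\to0$ is exact. By (6), $H_p(D(X))\cong F_p(Z)$. Under this isomorphism, $H_p(\theta)$ is induced by the inclusion $\omega X\to Z$.

Now consider the two exact sequences
$$0\to\omega X\to Z\to Y\to0,\qquad 0\to\omega Y\to\omega X\oplus(A\otimes Y)\to Z\to0.$$
The last map is $(w,z)\mapsto(w+(1\otimes\mu)z,\ \nu z)$. By (6), $F_p$ vanishes on $Y$, on $\omega Y$ and on $A\otimes Y$. Half exactness on the first sequence shows that $F_p(\omega X)\to F_p(Z)$ is surjective. On the second it shows that this map is injective. This proves the claim.

The claim gives $F_{p+1}\cong F_p\circ\omega$, which is again half exact. By induction, $F_p$ is half exact and $H_p(\theta)$ is bijective for all $p\ge r$. The long exact sequence of (10) then gives $\mathcal E^2_{p,1}(X)=0$ for $p\ge r$ and all $X$. Finally, (9) gives the result for all $q\geq1$. ∎

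*Proof of Theorem 3(a).* Let $m\ge r+s-1$. If $p,q\ge1$ and $p+q=m$, then $p\ge r$ or $q\ge s$. By Lemmas 7 and 8, the only possibly nonzero terms of total degree $m$ are
$$\mathcal E^2_{0,m}=H_m(B,X)\quad\text{and}\quad\mathcal E^2_{m,0}=F_m(X).$$
So, from the second page on, the only possibly nonzero differential from total degree $m+1$ to total degree $m$ is the transgression
$$\delta=d^{m+1}:F_{m+1}(X)\to H_m(B,X).$$
We conclude as for Serre's exact sequence. The kernel of $\delta$ is $\mathcal E^\infty_{m+1,0}=\operatorname{im}K$. Its cokernel is $\mathcal E^\infty_{0,m}$, which $I$ maps isomorphically onto $\ker K\subset H_m(A,X)$. ∎

### The converse

**Lemma 9.** Suppose NJZ($N$) holds and $s\le N$. Then $\varphi_m$ is surjective for all $X$ and all $m\ge N+2$, and $r\le N+2$. If JZ($N$) holds, these maps $\varphi_m$ are bijective.

*Proof.* By (2) and (6), both $T_m$ and $F_m$ vanish on induced bimodules for $m>N$. So for $m>N$, the connecting maps of (5) identify $\varphi_{m+1}$ for $X$ with $\varphi_m$ for $\Sigma X$.

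Since (5) is $B$-split, $H_m(B,\Sigma X)\to H_m(B,X\otimes_BA)$ is injective. Hence $I$ is injective for $\Sigma X$ in degrees $\ge N$.

Take coefficients $\Sigma X$ and $m>N$. Then $j$ is surjective in degree $m$, by (2). Also $\delta$ vanishes on $F_m(\Sigma X)$, so $K$ is surjective. Thus $\varphi_m$ is surjective. Under JZ($N$) we have in addition $\ker K=\operatorname{im}I=\ker j$, so $\varphi_m$ is injective. This proves the assertions about $\varphi$.

Let $m=N+2$, and let $0\to X'\to X\to X''\to0$ be exact. Put $Y=X''\otimes_BA$ and $Z=X\times_{X''}Y$. The $B$-split sequence $0\to Z\to X\oplus Y\to X''\to0$ shows that
$$F_m(Z)\to F_m(X)\to F_m(X'')$$
is exact. Since $T_m(Y)=0$, the exact sequence $0\to X'\to Z\to Y\to0$ shows that $T_m(X')\to T_m(Z)$ is surjective. As $\varphi_m$ is surjective, so is $F_m(X')\to F_m(Z)$. Hence $F_m$ is half exact. ∎

*Proof of Theorem 3(b).* JZ($N$) and (6) give $s\le N$. Now apply Lemma 9 and (3). ∎

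*Proof of Theorem 3(c).* Reversing tensors shows that JZ, NJZ, $r$ and $u$ are unchanged on passing to opposite algebras. So we may assume that $A$ is flat as a left $B$-module.

Lemma 5 then applies to every $X$. It shows that $I$ is surjective on induced bimodules and that $s=u+1$. If $r,u<\infty$, part (a) gives JZ($r+u$), and hence NJZ($r+u$).

Conversely, NJZ($N$) and (6) make $I$ injective on induced bimodules in degrees $\ge N$. So $u+1=s\le N$, and Lemma 9 gives $r\le N+2$. ∎

## 6. The meaning of $r$

Relative projective resolutions are taken with respect to $B^e\subset A^e$. The splitting argument below is in the spirit of Auslander's treatment of half exact coherent functors [2].

**Proposition 10.**

(a) If $A$ has a relative projective resolution $Q$ in which one term $Q_p$ is a flat $A$-bimodule, then $r\le p+1$.

(b) If $\dim_kA<\infty$ and $r<\infty$, then $A$ has a relative projective resolution with $Q_p$ projective for all $p\ge r$.

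*Proof.* (a) A short exact sequence $0\to X'\to X\to X''\to0$ gives an exact sequence of complexes
$$X'\otimes_{A^e}Q\to X\otimes_{A^e}Q\to X''\otimes_{A^e}Q\to0.$$
A $(p+1)$-cycle in the middle that becomes a boundary on the right is homologous to the image of a chain on the left. That chain is a cycle, because the first map is injective in degree $p$.

(b) We work with finite-dimensional bimodules. Let $Q$ be a relative projective resolution, with syzygy sequences
$$\xi_i:\ 0\to Z_{i+1}\to Q_i\to Z_i\to0,\qquad Z_0=A.$$
Say that a sequence is *strongly split* if it splits both as $(A,B)$-bimodules and as $(B,A)$-bimodules. Each $\xi_i$ is strongly split, since $Q$ is homotopy equivalent to $P$.

Fix $i\ge r-1$. Let $J(X)\subset\operatorname{Ext}^1_{A^e}(Z_i,X)$ consist of the pushouts of $\xi_i$. These are strongly split. We have
$$J(X)=H^{i+1}\operatorname{Hom}_{A^e}(Q,X)=F_{i+1}(X^*)^*,$$
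so $J$ is half exact by Lemma 8.

Choose $\lambda:0\to S\to L\to Z_i\to0$ with $L$ projective. A lift $L\to Q_i$ gives $g:S\to Z_{i+1}$ with $g_*\lambda=\xi_i$, and an exact sequence
$$0\to S\to L\oplus Z_{i+1}\to Q_i\to0.$$
The class $(0,\xi_i)\in J(L\oplus Z_{i+1})$ vanishes in $J(Q_i)$, so it comes from some $\zeta\in J(S)$. Since $\zeta$ vanishes in $\operatorname{Ext}^1(Z_i,L)$, we have $\zeta=e^*\lambda$ for some $e\in\operatorname{End}(Z_i)$. Then $e^*\xi_i=g_*\zeta=\xi_i$.

By Fitting's lemma, $Z_i=Z'\oplus W$ with $e$ invertible on $Z'$ and nilpotent on $W$. The restriction of $\xi_i$ to $W$ vanishes, so $W$ is a summand of $Q_i$. The restriction of $\lambda$ to $Z'$ is a pullback of $\zeta$, so the surjection $L\to Z'$ is strongly split.

Replace $Q_i$ by $L\oplus W$, and continue the resolution from the new syzygy $Z_{i+1}=\ker(L\to Z')$. Do this successively for $i=r-1,r,\dots$.

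It remains to show that $W$ is projective when $i\ge r$. In that case $W$ is both an $(A,B)$-summand and a $(B,A)$-summand of the projective bimodule $L'$ used in the previous step. Being relatively projective, $W$ is an $A$-bimodule summand of $A\otimes_BW$. It is therefore a summand of $A\otimes_BL'$, and hence of a bimodule of the form $M\otimes A$. So the action map $W\otimes A\to W$ splits. Finally, $W$ is projective as a left $A$-module, so $W\otimes A$, and with it $W$, is a projective bimodule. ∎

For a proj-bounded extension, $P_p$ is projective for large $p$. Thus Theorem 3(c) and Proposition 10(a) recover exactness in large degrees in the setting of [9].

## 7. Consequences and examples

*Proof of Corollary 4.* Since $R_n=0$, we have $r\le n$. Also $u\le d$. Theorem 3(c) gives JZ($n+d$).

For sharpness, take a finite-dimensional algebra $\Lambda$ and a finite-dimensional right $\Lambda$-module $V$ of projective dimension $d$. Let $B=k^{n-1}\times\Lambda$, with corresponding central idempotents $e_1,\dots,e_n$. Put
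$$M=ka_1\oplus\dots\oplus ka_{n-2}\oplus V,\qquad a_i=e_ia_ie_{i+1},\qquad V=e_{n-1}Ve_n.$$
Then $M$ is left projective, $\operatorname{pd}_{B^e}M=d$ and $M^{\otimes_Bn}=0$. Moreover $M^{\otimes_B(n-1)}$ is a copy of $V$ in position $(e_1,e_n)$.

Let $A=B\ltimes M$ be the square-zero extension. Let $X=\Lambda/\operatorname{rad}\Lambda$, in position $(e_n,e_1)$, with $M$ acting by zero. The complex $C(A,X)$ is graded by the number $p$ of factors in $M$. By (8), the summand of $H_{n-1+d}(A,X)$ with $p=n-1$ is
$$\operatorname{Tor}_d^\Lambda(V,\Lambda/\operatorname{rad}\Lambda)\ne0.$$
It lies in $\ker K$ because $d\ge1$. It meets $\operatorname{im}I$ trivially because $n\ge2$. So JZ($n+d-1$) fails. ∎

By Theorem 3, this example must have $r=n$, $u=d$ and $s=d+1$. So the bounds $r+s-1$ and $r+u$ are also optimal.

**Corollary 11 (converse of Kaygun's theorem).** Suppose $B$ is a direct summand of $A$ as a $B$-bimodule. Then $u=\operatorname{fd}_{B^e}\bar A$. In particular, JZ(1) holds if and only if $\bar A$ is a flat $B$-bimodule.

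*Proof.* Every $B$-bimodule $V$ is then a $B$-bimodule summand of the $A$-bimodule $A\otimes_BV\otimes_BA$. Apply Theorem 2. ∎

**Corollary 12.** If $\operatorname{fd}_{B^e}\bar A\le d$ and $\bar A^{\otimes_B^{\mathbf L}n}\simeq0$, then JZ($(n-1)(d+1)+1$) holds.

*Proof.* Flat bimodules are flat on each side and are closed under $\otimes_B$ [3, Lemma 6.1 and its proof]. So $\bar A^{\otimes_B^{\mathbf L}p}$ is represented by a complex of flat bimodules in degrees $0,\dots,pd$. In Theorem 1, $E^1_{p,q}\ne0$ therefore forces $p\le n-1$ and $q\le pd$. Apply (4). ∎

This covers bounded extensions in the sense of [13, 14], but does not require (T).

**Example A: $u=0$ goes beyond the earlier hypotheses.** Let $V$ be a finite-dimensional faithful left $B$-module with $\operatorname{Ext}_B^{>0}(V,V)=0$. Let $A$ be any algebra containing $\operatorname{End}_k(V)$ as a unital subalgebra.

Every $A$-bimodule $X$, including $A$ itself, restricts to a direct sum of copies of $V\otimes V^*$. Also $\operatorname{Tor}^B_{>0}(V^*,V)=0$. Hence $\operatorname{Tor}^B_{>0}(X,A)=0$ and, by (1), $H_{>0}(B,X)=0$. Lemma 5 gives $u=0$. Now take $A=\operatorname{End}_k(V)$.

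* If $V$ is neither projective nor injective, for instance a suitable tilting module, then $A$ is flat over $B$ on neither side.
* If $B$ is the algebra of upper triangular matrices in $M_2(k)$, then $A\otimes_B\bar A=0$. So $\operatorname{Tor}_1^B(\bar A,\bar A)\ne0$, and (T) fails.
* If $V=B=k[x]/(x^2)$, then $A$ is free over $B$ on both sides. But $\bar A$ has dimension 3, so it is not flat over the 4-dimensional local algebra $B^e$.

In the last case $\ker(A\otimes_BA\to A)$ is $B^e$-free. So flatness of this kernel does not descend to $\bar A$ for all faithfully flat extensions, contrary to a statement in [11, §1].

**Example B: neither finiteness condition in Theorem 3 can be omitted.** Let $B=k[x]/(x^2)$ be embedded diagonally in $A=B\times B$. The multiplication $A\otimes_BA\to A$ splits, so $F_{>0}=0$ and $r=1$. By Corollary 11, $u=\operatorname{fd}_{B^e}B=\infty$. Thus NJZ($N$) fails for every $N$, although $A$ is finite-dimensional and (T) holds. In particular, the correction made in [4] is necessary.

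Next let $B=k[t]\subset A=B[x]/(x^2)$, so that $u=1$. Take $X=k$, with $t$ and $x$ acting by zero. For $m\ge2$, the spaces $H_m(B,k)$, $H_m(A,k)$ and $F_m(k)$ have dimensions $0$, $2$ and $1$. So no JZ($N$) holds, and $r=\infty$.

**Example C: flatness is needed in Theorem 3(c).** Let $B=k[t]$ be embedded diagonally in $A=k[t]\times k[t]/(t^2)$. The element $e_1\otimes e_1+e_2\otimes e_2$ splits $A\otimes_BA\to A$, so $F_{>0}=0$ and $r=1$. Also $u\le\operatorname{gl.dim}B^e=2$ and $H_{\ge2}(B,-)=0$, so NJZ(2) holds. But $H_m(A,A)\ne0$ for all $m$, so no JZ($N$) holds.
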